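\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\Fl}{{\overline{\mathbf{F}}_{\ell}}}
\newcommand{\Ql}{{\overline{\mathbf{Q}}_{\ell}}}
\newcommand{\Zl}{{\overline{\mathbf{Z}}_{\ell}}}
\newcommand{\CC}{\mathbf{C}}
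\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tchi}{\tilde{\chi}}

\title[Lifting distinguished representations]{Modulo $\ell$ lifting of distinguished representations of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field of residual characteristic $p$, let $H$ be a closed subgroup of $G$ and let $\ell\neq p$ be a prime. We prove that, when $H$ is unimodular, every $H$-distinguished irreducible $\Fl$-representation $\pi$ of $G$ occurs in the reduction modulo $\ell$ of an $H$-distinguished irreducible $\Ql$-representation, and we compare the multiplicities. We show that this can fail when $H$ is not unimodular. It holds for every $H$ if $\pi$ is supercuspidal, and for every $H$ and every $\pi$ if the trivial character of $H$ is lifted in a normalised way. This extends a theorem of Cui, Lanard and Lu on supercuspidal representations of $\GL_n$. For symmetric subgroups we also obtain a converse and an exact reciprocity formula.
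\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field of residual characteristic $p$, let $G$ be the group of $F$-points of a connected reductive $F$-group, and let $\ell\neq p$ be a prime. Given a closed subgroup $H$ of $G$ and a character $\chi$ of $H$, a smooth representation $\pi$ of $G$ is called \emph{$(H,\chi)$-distinguished} when $\Hom_H(\pi,\chi)\neq0$, and \emph{$H$-distinguished} when this holds for $\chi=\mathbf 1$. Far more is known about distinction in characteristic zero than over $\Fl$, so one would like to pass from $\Fl$ to $\Ql$ without losing the invariant linear form.

\bigskip

The known lifting theorems concern cuspidal representations of $\GL_n$. S\'echerre \cite[Thm.~10.11]{Sec} proved, for $p\neq 2$, that a supercuspidal $\Fl$-representation distinguished by a Galois involution has a distinguished lift, and Zou \cite{Zou} used a similar argument for unitary involutions. Cui, Lanard and Lu \cite[Thm.~3.4]{CLL} proved the same for an arbitrary closed subgroup of $\GL_n(F)$; see \cite{LL} for a recent application. These proofs rest on the projective envelope of a supercuspidal type. For the Galois involution and $p\neq2$, Kurinczuk, Matringe and S\'echerre \cite{KMS1,KMS2} have extended the lifting property to all cuspidal representations when $\ell\neq2$, and have shown that it fails when $\ell=2$. They also point out in the introduction of \cite{KMS2} that it fails for other groups, because an irreducible $\Fl$-representation need not have any lift.

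\bigskip

In general one should therefore ask only that $\pi$ be a \emph{constituent} of the reduction of a distinguished representation, as Brauer's theory gives for finite groups. In this paper we study that question for all $G$, all $H$ and all irreducible $\pi$. There is no restriction on $p$, on $\ell\ne p$ or, unless stated, on the characteristic of $F$.

\subsection{The lifting theorem}

Write $r_\ell$ for reduction modulo $\ell$ and $\delta_H$ for the modulus character of $H$. We call a lift $\tchi$ of an $\Fl$-character $\chi$ of $H$ \emph{normalised} if $\tchi\delta_H^{-1/2}$ becomes unitary under some isomorphism $\Ql\simeq\CC$. Every $\chi$ has a normalised lift. When $H$ is unimodular, the Teichm\"uller lift is one. Our main result is proved in Section~\ref{secLift}.

\begin{thm}[Theorem \ref{thmMain}]\label{thmIntroMain}
Let $H$ be a closed subgroup of $G$, let $\chi$ be an $\Fl$-character of $H$ with a lift $\tchi$, and let $\pi$ be an irreducible $\Fl$-representation of $G$. Assume that $\tchi$ is normalised, or that $\pi$ is supercuspidal. Then
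\[
\dim_{\Fl}\Hom_H(\pi,\chi)\ \leq\ \sum_{\tpi}\,[r_\ell(\tpi):\pi]\,\dim_{\Ql}\Hom_H(\tpi,\tchi)
\]
in $\mathbf N\cup\{\infty\}$, where $\tpi$ runs over the integral irreducible $\Ql$-representations of $G$. If $\pi$ is supercuspidal, only cuspidal $\tpi$ contribute.
\end{thm}

\begin{cor}[Corollary \ref{corMain}]\label{corIntro}
Let $\pi$ be an $H$-distinguished irreducible $\Fl$-representation of $G$. If $H$ is unimodular, or if $\pi$ is supercuspidal, then $\pi$ occurs in the reduction of an $H$-distinguished integral irreducible $\Ql$-representation.
\end{cor}

For $G=\GL_n(F)$ and $\pi$ supercuspidal, this is \cite[Thm.~3.4]{CLL}.

\begin{rem}
\begin{enumerate}
\item The hypothesis cannot be removed. Without it, Corollary~\ref{corIntro} is false for a Borel subgroup of $\GL_2(F)$ (Example~\ref{exBorel}).
\item If $\pi$ is cuspidal but not supercuspidal, we do not claim that $\tpi$ can be taken cuspidal. Thus we do not recover the finer theorem of \cite{KMS2} on the Galois involution.
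\end{enumerate}
\end{rem}

The proof does not use types. It is a non-commutative relative of the lifting lemma of Deligne and Serre \cite[Lem.~6.11]{DS}, applied to the compactly supported functions on $H\backslash G$. The Hecke algebra is finite over its centre by a theorem of Dat, Helm, Kurinczuk and Moss \cite{DHKM}. Two difficulties remain: the module of functions is not finitely generated in general, and we need an irreducible \emph{quotient} of it, where congruence arguments only give a subquotient. We overcome both with the complex inner product. It forces the annihilators of submodules to be semiprime, so that the module has a simple quotient at each generic point of its support. We then specialise this quotient at a sufficiently general $\ell$-adic point near $\pi$.

\subsection{Symmetric subgroups}

In the other direction, Kurinczuk and Matringe \cite[Thm.~3.4]{KM} showed that reduction modulo $\ell$ preserves distinction for cuspidal representations of $\GL_n$. In Section~\ref{secSym} we treat all irreducible representations when $H$ is symmetric.

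\begin{thm}[Theorem \ref{thmSym}]
Assume that $F$ has characteristic different from $2$ and that $H$ is a symmetric subgroup of $G$.
\begin{enumerate}
\item The reduction of an $H$-distinguished integral irreducible $\Ql$-representation has an $H$-distinguished constituent.
\item For every irreducible $\Fl$-representation $\pi$, its multiplicity as a subquotient of $C_c^\infty(H\backslash G,\Fl)$ satisfies
\[
[C_c^\infty(H\backslash G,\Fl):\pi]=\sum_{\tpi}\,[r_\ell(\tpi):\pi]\,\dim_\Ql\Hom_H(\tpi^\vee,\mathbf 1).
\]
\end{enumerate}
\end{thm}

Part (1) is false for general unimodular subgroups (Example~\ref{exDiscrete}).

\subsection{Applications to \texorpdfstring{$\GL_n$}{GLn}}

Section~\ref{secGL} returns to $\GL_n$. For unimodular $H$, every $H$-distinguished irreducible product of supercuspidal representations has an $H$-distinguished lift (Corollary~\ref{corProduct}). For symmetric $H$, the supercuspidal supports of the distinguished irreducible $\Fl$-representations are exactly those obtained by reduction from characteristic zero (Corollary~\ref{corSupport}). Finally, the necessary conditions of \cite{CLL,Zou} for symplectic and unitary periods extend from supercuspidal to generic representations (Corollary~\ref{corGeneric}).

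\section{Notation}

We keep $F$, $G$, $p$ and $\ell$ as above, and fix $\sqrt p\in\Zl$. A \emph{coefficient ring} is the ring of integers $\OO$ of a finite extension $Q\subset\Ql$ of $\mathbf Q_\ell^{\mathrm{nr}}(\sqrt p)$. It is a henselian discrete valuation ring with residue field $\Fl$, and we denote by $\lambda$ a uniformizer. For an $\OO$-module $X$ and an $\OO$-algebra $k$, we put $X_k=X\otimes_\OO k$. Unless another ring is named, ``torsion-free'' refers to $\OO$.

Representations are smooth, characters have open kernel, and $\Ind$ and $\cInd$ are not normalised. If $J$ is an open pro-$p$ subgroup of $G$, we write $e_J$ for the projector onto $J$-fixed vectors. It is defined over $\mathbf Z[1/p]$.

Let $H$ be a closed subgroup of $G$. We put $\delta_H(h)=\operatorname{vol}(hJh^{-1})/\operatorname{vol}(J)$ for any compact open subgroup $J$ of $H$. This is a power of $p$, so $\delta_H^{1/2}$ takes values in every coefficient ring. A \emph{lift} of $\chi:H\to\Fl^\times$ is a character $\tchi:H\to\OO^\times$ which reduces to $\chi$, for some coefficient ring $\OO$. It is \emph{normalised} if $|\iota\circ\tchi|^2=\delta_H$ for some field isomorphism $\iota:\Ql\to\CC$. The product of $\delta_H^{1/2}$ and the Teichm\"uller lift of $\chi\delta_H^{-1/2}$ is a normalised lift of $\chi$.

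An irreducible $\Ql$-representation $\tpi$ of $G$ is \emph{integral} if it contains a $G$-stable free $\Zl$-lattice $L$, finitely generated over $\Zl[G]$. Then $L\otimes\Fl$ has finite length, and its semisimplification $r_\ell(\tpi)$ is independent of $L$ and compatible with contragredients \cite[I.9, II.5.11]{Vig96}. We set $[r_\ell(\tpi):\pi]=0$ when $\tpi$ is not integral. An irreducible representation is \emph{supercuspidal} if it is not a subquotient of a representation parabolically induced from an irreducible representation of a proper Levi subgroup.

For a module or a representation $X$ and a simple object $S$, we denote by $[X:S]$ the supremum, over the finite chains of subobjects of $X$, of the number of successive quotients isomorphic to $S$. It is additive in short exact sequences, and it is the supremum of the $[N:S]$ for finitely generated $N\subset X$. Dimensions and multiplicities lie in $\mathbf N\cup\{\infty\}$, with $0\cdot\infty=0$. Sums over simple objects are taken over isomorphism classes.

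\section{Lifting simple modules}\label{secAlg}

This section is purely algebraic. We fix a coefficient ring $\OO$, a finitely generated commutative $\OO$-algebra $R$, and an $R$-algebra $A$ which is finitely generated as an $R$-module. We also fix a simple $A_\Fl$-module $S$ and denote by $\fM$ its annihilator in $A$. Modules are left modules and ideals are two-sided.

\subsection{Specialisation at a general point}

We use the following elementary facts about the noetherian ring $A$ (see \cite[Ch.~2 and 13]{MR}).
\begin{enumerate}
\item[(a)] A proper ideal $\fa$ has finitely many minimal primes and contains a product of them. Every prime containing $\fa$ contains one of them. If $\fa$ is semiprime, that is, if $\fc^2\subset\fa$ implies $\fc\subset\fa$, then $\fa$ is their intersection.
\item[(b)] If $A/\fa$ is torsion-free, no minimal prime $\fP$ of $\fa$ contains $\lambda$. Otherwise we could replace $\fP$ by $\lambda$ in the product of (a) and cancel $\lambda$, and $\fP$ would contain a product of other minimal primes.
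\item[(c)] If $\fP$ is prime, the image $D$ of $R$ in $A/\fP$ is a domain, $A/\fP$ is torsion-free over $D$, and $(A/\fP)\otimes_D\operatorname{Frac}(D)$ is a finite-dimensional simple algebra. In particular every non-zero ideal of $A/\fP$ meets $D\smallsetminus\{0\}$, so the primes of $A$ satisfy the descending chain condition.
\end{enumerate}

The simple modules over $A_\Fl$ or $A_\Ql$ are finite-dimensional, and $R$ acts on them by characters. We call a simple $A_\Ql$-module $V$ \emph{integral} if this character takes values in $\Zl$. Every non-zero finitely generated $A_\Zl$-submodule $L$ of $V$ is then a lattice, and we put $d(V)=[L\otimes\Fl:S]$. We put $d(V)=0$ if $V$ is not integral. By the Brauer--Nesbitt theorem, every $A$-stable lattice $L$ in a finite direct sum $\bigoplus V^{n_V}$ satisfies
\begin{equation}\label{eqBN}
[L\otimes\Fl:S]=\sum_V n_V\,d(V).
\end{equation}

We begin with a variant of countable prime avoidance.

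\begin{lem}\label{lemPoint}
Let $B$ be a finitely generated commutative $\OO$-algebra which is a domain containing $\OO$. Let $\bar y:B\to\Fl$ be a morphism of $\OO$-algebras and $\Sigma$ a countable subset of $B\smallsetminus\{0\}$. Then $\bar y$ lifts to a morphism of $\OO$-algebras $y:B\to\Zl$ which vanishes on no element of $\Sigma$.
\end{lem}

\begin{proof}
We argue by induction on the height of the maximal ideal $\fn=\ker\bar y$. This height is at least $1$, since $\lambda\in\fn$.

If it is $1$, then $\fn$ is minimal over $\lambda B$, so $B$ is quasi-finite over $\OO$ at $\fn$. As $\OO$ is henselian, $B_\fn$ is finite over $\OO$ \cite[18.5.11]{EGA}. Being a domain, it embeds in $\Zl$ over $\OO$. This embedding is local, so it lifts $\bar y$.

Suppose that the height is at least $2$. Choose $f\in\fn$ outside all the minimal primes of $\lambda B$. For each $u\in\mathbf Z_\ell$, choose a prime $\fp_u\subset\fn$ minimal over the non-zero element $f-u\lambda$. It has height $1$. It does not contain $\lambda$, since it would then be a minimal prime of $\lambda B$ containing $f$. The $\fp_u$ are pairwise distinct, because for $u\neq u'$ the element $(u-u')\lambda$ is a unit times a power of $\lambda$. Now $\mathbf Z_\ell$ is uncountable, and each element of $\Sigma$ lies in finitely many primes of height $1$. Hence some $\fp_u$ is disjoint from $\Sigma$, and we apply the induction hypothesis to $B/\fp_u$.
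\end{proof}

\begin{prop}\label{propSpec}
Let $\fP\subset\fM$ be a prime of $A$ with $\lambda\notin\fP$. Let $D$ be the image of $R$ in $A/\fP$ and $\kappa$ its fraction field. Let $X$ be a countably generated $A$-module such that $(X/\fP X)\otimes_D\kappa\neq0$. Then there is a simple $A_\Ql$-module $V$ such that
\[
\fP V=0,\qquad d(V)>0,\qquad \Hom_A(X,V)\neq0.
\]
If $A/\fP$ is not finite over $\OO$, there are infinitely many such $V$ up to isomorphism.
\end{prop}

\begin{proof}
Put $C=A/\fP$. The algebra $C\otimes_D\kappa$ is simple artinian, so it is a quotient of a finite power of the non-zero module $(X/\fP X)\otimes_D\kappa$. We obtain an $A$-linear map $f:X^n\to C\otimes_D\kappa$ whose image spans over $\kappa$, and hence contains some $s_0\in D\smallsetminus\{0\}$. Since $X$ is countably generated, there is a countable multiplicative subset $\Sigma$ of $D\smallsetminus\{0\}$ with $s_0\in\Sigma$ and $f(X^n)\subset\Sigma^{-1}C$.

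Let $\bar x:R\to\Fl$ be the character by which $R$ acts on $S$. The simple modules on which $R$ acts by $\bar x$ are those of a finite-dimensional $\Fl$-algebra. So there is an $a\in A$ which acts by $1$ on $S$ and by $0$ on the others. The commutative subring $B=D[a]$ of $C$ acts on $S$ by a character $\bar y$, with $\bar y(a)=1$. Let $\fp\subset\ker\bar y$ be a minimal prime of $B$. It consists of zero divisors, so $\fp\cap D=0$ by (c). Lemma~\ref{lemPoint}, applied to $B/\fp$, gives a lift $y:B\to\Zl$ of $\bar y$ which vanishes nowhere on $\Sigma$.

As a right $B$-module, $C$ is faithful and finitely generated. By Nakayama's lemma, $W=C\otimes_{B,y}\Ql$ is non-zero. It is an $A_\Ql$-module generated by $1\otimes1$. Let $V$ be a simple quotient of $W$ and $v\neq0$ the image of this generator. Then $\fP V=0$, the ring $D$ acts on $V$ by $y$, and $av=y(a)v$.

Thus $V$ is integral, and $R$ acts by $\bar x$ on its reduction. Since $1$ is an eigenvalue of $a$ on this reduction, $S$ is one of its constituents. Moreover $\Sigma$ acts invertibly on $V$, so $\xi\mapsto f(\xi)v$ defines an $A$-linear map $X^n\to V$. Its image contains $y(s_0)v\neq0$. This proves the first assertion.

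If $C$ is not finite over $\OO$, neither is $D$, and no morphism $D\to\Zl$ is injective. Given finitely many modules $V$ as above, we enlarge $\Sigma$ so that it contains a non-zero element of $D$ killing each of them. The construction then produces a new one.
\end{proof}

\subsection{Reduced modules}

\begin{defi}
An $A$-module $M$ is \emph{reduced} if, for every ideal $\fc$ and every $m\in M$, the equality $\fc^2m=0$ implies $\fc m=0$.
\end{defi}

The annihilator of a submodule of a reduced module is semiprime. Submodules and products of reduced modules are reduced. A simple $A_\Ql$-module $V$ is a reduced $A$-module, since $\fc V$ is either $0$ or $V$. Hence so is every semisimple $A_\Ql$-module.

\begin{thm}\label{thmAlg}
Let $M$ be a countably generated, torsion-free and reduced $A$-module. Then
\begin{equation}\label{eqAlg}
[M/\lambda M:S]\ \leq\ \sum_V d(V)\,\dim_\Ql\Hom_A(M,V),
\end{equation}
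where $V$ runs over the simple $A_\Ql$-modules. Equality holds if $M$ is finitely generated.
\end{thm}

\begin{proof}
Let $\cP$ be the set of primes $\fP\subset\fM$ which contain $\Ann(N)$ for some finitely generated submodule $N$ of $M$. Let $\cP_0$ be the set of its minimal elements. By (c), every element of $\cP$ contains an element of $\cP_0$. If $\fP\in\cP_0$ contains $\Ann(N)$, with $N$ finitely generated, then it is a minimal prime of $\Ann(N)$. In particular $\lambda\notin\fP$, by (b).

\medskip
\emph{Step 1. Let $\fP_1,\dots,\fP_r\in\cP_0$, let $\fa$ be their intersection, and let $X$ be a finitely generated submodule of $\fa M$. Then $X$ is killed by an ideal $\fb$ contained in none of the $\fP_i$.}

Choose a finitely generated $N'\subset M$ so large that $X\subset\fa N'$ and $\Ann(N')\subset\fP_i$ for all $i$. The $\fP_i$ are then among the minimal primes of $\Ann(N')$. Let $\fb$ be the intersection of the other ones (an empty intersection is $A$). It is contained in no $\fP_i$. Since $\Ann(N')$ is semiprime, it is equal to $\fa\cap\fb$. Therefore $\fb X\subset\fb\fa N'=0$.

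\medskip
\emph{Step 2. If $A/\fP$ is not finite over $\OO$ for some $\fP\in\cP_0$, the right-hand side of \eqref{eqAlg} is infinite.}

By Proposition~\ref{propSpec}, it is enough to check that $(M/\fP M)\otimes_D\kappa\neq0$. Suppose not, and choose a finitely generated $N\subset M$ with $\Ann(N)\subset\fP$. There is then an $s\in R$, with non-zero image in $D$, such that $sN\subset\fP M$. By Step 1, $\fb sN=0$ for some ideal $\fb\not\subset\fP$. Thus $\fb s\subset\fP$, which is impossible since $\fP$ is prime and $s$ is central.

\medskip
\emph{Step 3. The inequality holds if $A/\fP$ is finite over $\OO$ for all $\fP\in\cP_0$.}

For $\fP\in\cP_0$ the $Q$-algebra $(A/\fP)_Q$ is now simple, so every non-zero ideal of $A/\fP$ contains a power of $\lambda$. Consequently, every element of $\cP$ which does not contain $\lambda$ lies in $\cP_0$.

It suffices to bound $[N/\lambda N:S]$ for each finitely generated $N\subset M$. Let $\fP_1,\dots,\fP_r$ be the minimal primes of $\Ann(N)$ contained in $\fM$. They lie in $\cP_0$, by (b) and the previous paragraph. Let $\fa$ be their intersection, let $\fc$ be the intersection of the other minimal primes, and put $N_1=\fc N$. Since $\Ann(N)=\fa\cap\fc$, we have $\fa N_1=0$. Since $\fc\not\subset\fM$, the module $N/N_1$ has no subquotient isomorphic to $S$. Hence
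\[
[N/\lambda N:S]\leq[N_1/\lambda N_1:S].
\]
The ring $A/\fa$ is finite over $\OO$, and $(A/\fa)_Q=\prod_i(A/\fP_i)_Q$ is semisimple. It stays semisimple over $\Ql$. So $N_1$ is free of finite rank over $\OO$, and $(N_1)_\Ql$ is a finite direct sum $\bigoplus V^{n_V}$. By \eqref{eqBN}, it remains to show that $n_V\leq\dim\Hom_A(M,V)$.

Apply Step 1 to $X=N_1\cap\fa M$. This module is killed by $\fa+\fb$, where $\fb$ has non-zero image in every simple factor of $(A/\fa)_Q$. Thus $\fa+\fb$ contains a power of $\lambda$, and $X=0$. It follows that $(N_1)_\Ql$ embeds in the semisimple module $(M/\fa M)_\Ql$. It is therefore a quotient of $M_\Ql$, which gives the required bound on $n_V$.

\medskip
\emph{Step 4. Equality holds if $M$ is finitely generated.}

Take pairwise non-isomorphic integral simple modules $V_1,\dots,V_t$ and integers $n_i\leq\dim\Hom_A(M,V_i)$. There is a surjection $M_\Ql\to\bigoplus V_i^{n_i}$. The image $L$ of $M_\Zl$ is a lattice, because $M$ is finitely generated and the $V_i$ are integral. As $L\otimes\Fl$ is a quotient of $M/\lambda M$, formula \eqref{eqBN} gives $[M/\lambda M:S]\geq\sum n_i\,d(V_i)$.
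\end{proof}

\section{Lifting distinguished representations}\label{secLift}

In this section we apply Theorem~\ref{thmAlg} to the Hecke algebras of $G$, and prove Theorem~\ref{thmIntroMain}.

\subsection{Hecke algebras}

We need two results of Dat, Helm, Kurinczuk and Moss.

\begin{thm}[{\cite[Thm.~1.1, Cor.~1.6]{DHKM}}]\label{thmDHKM}
\leavevmode
\begin{enumerate}
\item For every compact open subgroup $K$ of $G$ and every noetherian $\mathbf Z_\ell$-algebra $\OO$, the Hecke algebra $\OO[K\backslash G/K]$ is a finitely generated module over its centre, and this centre is a finitely generated $\OO$-algebra.
\item An irreducible $\Ql$-representation of $G$ is integral if and only if its supercuspidal support is integral.
\end{enumerate}
\end{thm}

By \cite[Cor.~3.9]{Ber}, there are arbitrarily small open pro-$p$ subgroups $K$ such that the $\Ql$-representations generated by their $K$-fixed vectors form a direct factor of the category of smooth $\Ql$-representations. We call such a subgroup \emph{good}. The functor $X\mapsto X^K$ is then an equivalence from this factor to the category of $\Ql[K\backslash G/K]$-modules.

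Given an irreducible $\Fl$-representation $\tau$ of $G$, we choose a good $K$ with $\tau^K\neq0$. We use the notation of Section~\ref{secAlg} with $A=\OO[K\backslash G/K]$, with $R$ its centre, and with $S=\tau^K$.

\begin{lem}\label{lemDict}
\leavevmode
\begin{enumerate}
\item For every smooth $\Fl$-representation $X$, we have $[X:\tau]=[X^K:S]$.
\item Let $\tilde\tau$ be an irreducible $\Ql$-representation. If $\tilde\tau^K=0$, then $[r_\ell(\tilde\tau):\tau]=0$. Otherwise $[r_\ell(\tilde\tau):\tau]=d(\tilde\tau^K)$, and $\Hom_G(X,\tilde\tau)=\Hom_{A_\Ql}(X^K,\tilde\tau^K)$ for every smooth $\Ql$-representation $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor of $K$-invariants is exact, whence $[X:\tau]\leq[X^K:S]$. Conversely, a chain of submodules of $X^K$ generates a chain of subrepresentations whose $K$-invariants are the given submodules. A successive quotient with $K$-invariants $S$ is generated by them, and so has $\tau$ as a quotient.

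(2) The assertion on morphisms holds because $K$ is good. If $\tilde\tau$ has a stable lattice $L$, then $L^K$ is a stable lattice in $\tilde\tau^K$ and $(L\otimes\Fl)^K=L^K\otimes\Fl$. In view of (1), we only have to show that $\tilde\tau$ is integral when $\tilde\tau^K$ is non-zero and integral. This is well known, and we recall the argument.

After enlarging $\OO$, write $\tilde\tau^K=(L_0)_\Ql$ for an $A$-module $L_0$ which is free of finite rank over $\OO$. Let $Y$ be the irreducible $Q$-representation with $Y^K=(L_0)_Q$. Since $K$ is good, $Y\otimes_Q\Ql\simeq\tilde\tau$. Let $L_0^*\subset(Y^\vee)^K$ be the dual lattice. As $e_Kge_K\in A$ for all $g\in G$, the modules $L=\OO[G]L_0$ and $\OO[G]L_0^*$ pair into $\OO$. The second one spans $Y^\vee$, so $L^J$ is finitely generated over $\OO$ for every open pro-$p$ subgroup $J$. Each $L^J$ is a direct summand of $L^{J'}$ for $J'\subset J$. Hence $L$ is free, and $L_\Zl$ is the required lattice.
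\end{proof}

The next statement is the form of our result which does not mention a subgroup.

\begin{prop}\label{propUnitary}
Let $\cM$ be a countably generated torsion-free smooth $\OO[G]$-module. Assume that, for some isomorphism $\iota:\Ql\to\CC$, the representation $\cM\otimes_{\OO,\iota}\CC$ carries a $G$-invariant positive definite hermitian form. Then, for every irreducible $\Fl$-representation $\tau$,
\[
[\cM_\Fl:\tau]\ \leq\ \sum_{\tilde\tau}\,[r_\ell(\tilde\tau):\tau]\,\dim_\Ql\Hom_G(\cM_\Ql,\tilde\tau).
\]
Equality holds if $\cM^K$ is finitely generated over $A$.
\end{prop}

\begin{proof}
The $A$-module $M=\cM^K$ is torsion-free. It is countably generated, because the $G$-orbit of a smooth vector is countable. By Theorem~\ref{thmAlg} and Lemma~\ref{lemDict}, we only have to check that it is reduced.

The algebra $A_\CC$ has its usual anti-involution $c\mapsto c^*$, and $c^*$ is the adjoint of $c$ on $M_\CC$. Suppose that $\fc^2m=0$, and let $c\in\fc$. The element $c^*cc^*c$ lies in $(\fc^2)_\CC$, so
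\[
\|c^*cm\|^2=\langle c^*cc^*cm,m\rangle=0,\qquad\text{and then}\qquad \|cm\|^2=\langle c^*cm,m\rangle=0.
\]
Since $M$ embeds in $M_\CC$, we get $cm=0$.
\end{proof}

\subsection{Functions on \texorpdfstring{$H\backslash G$}{G/H}}\label{secFunctions}

Let $H$ be a closed subgroup of $G$, and let $\tchi:H\to\OO^\times$ be a lift of $\chi$. From now on we put
\[
\cM=\cInd_H^G(\tchi^{-1}\delta_H),
\]
with coefficients in $\OO$. It is torsion-free and countably generated. The module $\cM^K$ has an $\OO$-basis consisting of one function supported on each double coset $HgK$ such that $\tchi$ is trivial on $H\cap gKg^{-1}$.

We have $\cM_\Fl=\cInd_H^G(\chi^{-1}\delta_H)$. The contragredients of $\cM_\Fl$ and $\cM_\Ql$ are $\Ind_H^G\chi$ and $\Ind_H^G\tchi$ \cite[I.5.11]{Vig96}. By Frobenius reciprocity, for irreducible $\pi$ over $\Fl$ and $\tpi$ over $\Ql$,
\begin{equation}\label{eqFrob}
\Hom_H(\pi,\chi)\simeq\Hom_G(\cM_\Fl,\pi^\vee),\qquad
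\Hom_H(\tpi,\tchi)\simeq\Hom_G(\cM_\Ql,\tpi^\vee).
\end{equation}

When $\tchi$ is not normalised, there need not be an invariant inner product. The next two lemmas replace it in the supercuspidal case. Let $e\in A_\Ql$ be the central idempotent which projects onto the cuspidal part in the Bernstein decomposition. After enlarging $\OO$, we may assume that $e\in A_Q$.

\begin{lem}\label{lemCuspRed}
For every lift $\tchi$, the $A$-module $e\cM_\Ql^K$ is reduced.
\end{lem}

\begin{proof}
Let $Z$ be the centre of $G$. The group $\Lambda=Z/(Z\cap K)$ is finitely generated and abelian, and it permutes the lines spanned by the above basis of $X=\cM^K_\Ql$. As a $\Lambda$-module, $X$ is therefore a direct sum of twists by characters of modules $\Ql[\Lambda/\Lambda']$, for various subgroups $\Lambda'$. The ring $\Ql[\Lambda/\Lambda']$ is reduced and of finite type, so its maximal ideals have zero intersection. Hence $X$ embeds in $\prod_\omega X_\omega$, where $\omega$ runs over the characters of $\Lambda$ and $X_\omega$ is the largest quotient of $X$ on which $\Lambda$ acts by $\omega$.

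This embedding is $A$-linear, so $eX$ embeds in $\prod_\omega eX_\omega$. A cuspidal $\Ql$-representation with a central character is semisimple. Thus each $eX_\omega$ is a semisimple $A_\Ql$-module, and the lemma follows.
\end{proof}

\begin{lem}\label{lemSupercusp}
Assume that $\tau$ is supercuspidal.
\begin{enumerate}
\item An integral irreducible $\Ql$-representation whose reduction contains $\tau$ is cuspidal.
\item The ideal $\fa=A\cap eA_Q$ does not kill $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A non-cuspidal integral irreducible representation embeds in the parabolic induction of a cuspidal irreducible representation $\tilde\rho$ of a proper Levi subgroup. By Theorem~\ref{thmDHKM}(2), $\tilde\rho$ is integral. Parabolic induction commutes with reduction, so every constituent of the reduction is a subquotient of the induction of a constituent of $r_\ell(\tilde\rho)$.

(2) Suppose that $\fa\subset\fM$, and let $\fP\subset\fM$ be a minimal prime of $\fa$. As $A/\fa$ is torsion-free, $\lambda\notin\fP$. Proposition~\ref{propSpec}, with $X=A$, gives a simple module $V$ killed by $\fa$ with $d(V)>0$. Since $\fa$ contains $\lambda^ne$ for large $n$, we have $eV=0$. By Lemma~\ref{lemDict}, this contradicts (1).
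\end{proof}

We now have what we need for the main theorem.

\begin{thm}\label{thmMain}
Let $H$ be a closed subgroup of $G$, let $\chi$ be an $\Fl$-character of $H$ with a lift $\tchi$, and let $\pi$ be an irreducible $\Fl$-representation of $G$. Assume that $\tchi$ is normalised, or that $\pi$ is supercuspidal. Then
\[
\dim\Hom_H(\pi,\chi)\leq[\cInd_H^G(\chi^{-1}\delta_H):\pi^\vee]\leq\sum_{\tpi}\,[r_\ell(\tpi):\pi]\,\dim\Hom_H(\tpi,\tchi).
\]
If $\pi$ is supercuspidal, only cuspidal $\tpi$ contribute to the sum.
\end{thm}

\begin{proof}
Put $\tau=\pi^\vee$. By Schur's lemma, $n$ linearly independent morphisms $\cM_\Fl\to\tau$ give a surjection onto $\tau^n$. Together with \eqref{eqFrob}, this proves the first inequality. Again by \eqref{eqFrob}, the second one reads
\begin{equation}\label{eqGoal}
[\cM_\Fl:\tau]\leq\sum_{\tilde\tau}\,[r_\ell(\tilde\tau):\tau]\,\dim\Hom_G(\cM_\Ql,\tilde\tau).
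\end{equation}

Suppose that $\tchi$ is normalised with respect to $\iota$. Then $\cM\otimes_{\OO,\iota}\CC$ is compactly induced from the product of $\delta_H^{1/2}$ and a unitary character. Integration over $H\backslash G$ gives it an invariant positive definite hermitian form, and \eqref{eqGoal} follows from Proposition~\ref{propUnitary}.

Suppose now that $\pi$, and hence $\tau$, is supercuspidal. Put $M=\cM^K$ and consider the exact sequence of $A$-modules
\[
0\to M'\to M\to eM\to0,
\]
where $eM$ is taken inside $M_Q$. The kernel $M'$ is killed by $A\cap eA_Q$. By Lemma~\ref{lemSupercusp}(2), it has no subquotient isomorphic to $S$, and so
\[
[M/\lambda M:S]\leq[eM/\lambda eM:S].
\]
The module $eM$ is countably generated and torsion-free, and it is reduced by Lemma~\ref{lemCuspRed}. Moreover $\Hom_A(eM,V)\subset\Hom_A(M,V)$ for all $V$. So \eqref{eqGoal} follows from Theorem~\ref{thmAlg}, applied to $eM$, and Lemma~\ref{lemDict}. The last assertion is Lemma~\ref{lemSupercusp}(1).
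\end{proof}

\begin{cor}\label{corMain}
Let $\pi$ be an $H$-distinguished irreducible $\Fl$-representation of $G$. If $H$ is unimodular, or if $\pi$ is supercuspidal, there is an $H$-distinguished integral irreducible $\Ql$-representation $\tpi$ such that $\pi$ occurs in $r_\ell(\tpi)$.
\end{cor}

\begin{proof}
Take $\tchi=\mathbf 1$, which is normalised when $H$ is unimodular.
\end{proof}

\subsection{A non-unimodular counterexample}

\begin{exa}\label{exBorel}
Let $q$ be the cardinality of the residue field of $F$, and assume that $\ell$ is odd and divides $q-1$. Let $H$ be a Borel subgroup of $G=\GL_2(F)$. Over $\Fl$ we have $\Ind_H^G\mathbf 1=\mathbf 1\oplus\St$, with $\St$ irreducible of infinite dimension \cite[Thm.~3]{Vig89}. Hence $\St$ is $H$-distinguished. Over $\Ql$, the only irreducible subrepresentation of $\Ind_H^G\mathbf 1$ is the trivial character, so no other irreducible representation is $H$-distinguished. The conclusion of Corollary~\ref{corMain} therefore fails for $\St$.

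For a normalised lift $\tchi$ of the trivial character, on the other hand, $\Ind_H^G\tchi$ is irreducible and reduces to $\mathbf 1\oplus\St$, in agreement with Theorem~\ref{thmMain}.
\end{exa}

\begin{rem}
This example leaves room for a weaker statement about non-unimodular $H$: one could ask for an $H$-distinguished integral $\tpi$ whose infinitesimal character reduces to that of $\pi$. We do not know whether one always exists.
\end{rem}

\section{Symmetric subgroups}\label{secSym}

In this section $F$ has characteristic different from $2$, and $\theta$ is an $F$-involution of the algebraic group $\mathbf G$ underlying $G$. We take for $H$ a \emph{symmetric subgroup}, that is, the group of $F$-points of an open $F$-subgroup of $\mathbf G^\theta$. It is reductive, hence unimodular. We keep $\chi$, $\tchi$ and $\cM$ as in Section~\ref{secFunctions}.

\subsection{Finite generation}

By the polar decomposition of Benoist and Oh \cite[Thm.~1.1]{BO}, there are a compact subset $\Omega$ of $G$ and finitely many $F$-split tori $T_1,\dots,T_n$, on which $\theta$ acts by inversion, such that $G=\bigcup_iHT_i\Omega$.

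The following lemma is an integral form of an argument used over $\CC$ by Kato and Takano \cite{KT}, Lagier \cite{Lag}, and Sakellaridis and Venkatesh \cite[\S5]{SV}. For finite generation over $\CC$, see also \cite{AAG}.

\begin{lem}\label{lemWave}
Let $K$ be an open pro-$p$ subgroup of $G$. There is an open subgroup $J\subset K$ with the following property. Let $X$ be a smooth $\OO[G]$-module and $\mu$ an $\OO$-linear map from $X$ to an $\OO$-module, such that $\mu(hv)=\tchi(h)\mu(v)$ for all $h\in H$ and $v\in X$. Then $\mu(gv)\in\mu(X^J)$ for all $g\in G$ and $v\in X^K$.
\end{lem}

\begin{proof}
The group $K'=\bigcap_{\omega\in\Omega}\omega K\omega^{-1}$ is open and fixes $\Omega X^K$. By the polar decomposition, it is enough to treat $\mu(tv)$ with $t\in T_i$ and $v\in X^{K'}$.

Let $P$ be the parabolic subgroup of those $g\in G$ for which $(t^{-m}gt^m)_{m\geq0}$ is bounded. Its Lie algebra is the sum of the weight spaces of $T_i$ whose weight $\alpha$ satisfies $|\alpha(t)|\geq1$. Only finitely many $P$ arise in this way, so we may fix $i$ and $P$. Since $\theta$ exchanges the weights $\alpha$ and $-\alpha$, we have
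\[
\operatorname{Lie}G=\operatorname{Lie}P+\theta(\operatorname{Lie}P)=\operatorname{Lie}P+\operatorname{Lie}H.
\]
Embed $\mathbf G$ in some $\GL_N$ so that $T_i$ is diagonal. On $P$, the map $g\mapsto t^{-1}gt$ does not increase the absolute value of any matrix entry. Hence a small congruence subgroup $P_0$ of $P$, independent of $t$, satisfies $t^{-1}P_0t\subset K'$. It fixes $tv$.

The multiplication $H\times P\to G$ is a submersion, so $(\ker\tchi)P_0$ contains an open subgroup $J$ of $K$. For $j\in J$ we have $\mu(jtv)=\mu(tv)$. Averaging over $J$ gives $\mu(tv)=\mu(e_Jtv)\in\mu(X^J)$.
\end{proof}

\begin{prop}\label{propFG}
For every open pro-$p$ subgroup $K$, the module $\cM^K$ is finitely generated over $A=\OO[K\backslash G/K]$.
\end{prop}

\begin{proof}
Let $G$ act on $X=C_c(G/K,\OO)$ by left translations. Fix a Haar measure on $H$ giving volume $1$ to an open pro-$p$ subgroup, and define $\mu:X\to\cM^K$ by
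\[
\mu(f)(g)=\int_H\tchi(h)f(hg)\,dh.
\]
This map is surjective, as one sees on characteristic functions of cosets $gK$. It commutes with the action of $A$ by right translations, and it satisfies the hypothesis of Lemma~\ref{lemWave}. Since $X$ is generated by $X^K$, we get $\cM^K=\mu(X^J)$ for some open $J\subset K$.

By Theorem~\ref{thmDHKM}(1), $X^J=\OO[J\backslash G/J]e_K$ is finitely generated over the centre of $\OO[J\backslash G/J]$. A central element $z$ acts on it as right convolution by $e_Kze_K\in A$. So $X^J$ is finitely generated over $A$, and so is its quotient $\cM^K$.
\end{proof}

\subsection{Reduction and reciprocity}

\begin{thm}\label{thmSym}
Let $H$ be a symmetric subgroup, let $\tchi$ be a lift of $\chi$, and let $\pi$ be an irreducible $\Fl$-representation of $G$.
\begin{enumerate}
\item If $\tpi$ is an $(H,\tchi)$-distinguished integral irreducible $\Ql$-representation, then some constituent of $r_\ell(\tpi)$ is $(H,\chi)$-distinguished.
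\item If $\tchi$ is normalised, then
\[
[\cInd_H^G(\chi^{-1}):\pi^\vee]=\sum_{\tpi}\,[r_\ell(\tpi):\pi]\,\dim\Hom_H(\tpi,\tchi).
\]
\item The space $\Hom_H(\pi,\chi)$ is finite-dimensional.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\mu\neq0$ lie in $\Hom_H(\tpi,\tchi)$. Let $L$ be a finitely generated stable lattice in $\tpi$, and choose $K$ such that $L^K$ generates $L$. By Lemma~\ref{lemWave}, $\mu(L)=\mu(L^J)$ is a non-zero finitely generated $\Zl$-submodule of $\Ql$. After rescaling $\mu$, we have $\mu(L)=\Zl$. The reduction of $\mu$ is then a non-zero element of $\Hom_H(L\otimes\Fl,\chi)$. It induces a non-zero form on some quotient of a composition series.

(2) This is the case of equality in Proposition~\ref{propUnitary}, by Proposition~\ref{propFG} and \eqref{eqFrob}.

(3) Choose $K$ with $\pi^K\neq0$. By \eqref{eqFrob}, the space embeds in $\Hom_A(\cM^K,(\pi^\vee)^K)$, which is finite-dimensional by Proposition~\ref{propFG}.
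\end{proof}

Unlike Corollary~\ref{corMain}, part (1) does not extend to all unimodular subgroups.

\begin{exa}\label{exDiscrete}
Let $G=\PGL_2(\mathbf Q_5)$ and $\ell=3$, and let $(v_n)_{n\in\mathbf Z}$ be a geodesic in the Bruhat--Tits tree. An element of order $3$ of $\PGL_2(\mathbf Z_5)$ has two orbits of size $3$ on $\mathbf P^1(\mathbf F_5)$. So we can choose $\gamma_n$ of order $3$, fixing $v_n$, such that $v_{n-1}$ and $v_{n+1}$ represent its two orbits on the neighbours of $v_n$. Consider the line of groups with vertex groups $\langle\gamma_n\rangle$ and trivial edge groups. Its Bass--Serre tree maps to the Bruhat--Tits tree by a local bijection, hence by an isomorphism. The group $\Gamma$ generated by the $\gamma_n$ is therefore discrete, and $(v_n)$ is a fundamental domain for it. On $\Gamma$-invariant functions, the usual Hecke operator $T$ acts by
\[
Tf(v_n)=3f(v_{n-1})+3f(v_{n+1}).
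\]

Let $\tpi$ be the unramified principal series on whose spherical line $T$ acts by $1$. It is integral. Since $1\neq\pm6$ in $\Ql$ and in $\Fl$, both $\tpi$ and its reduction are irreducible, and $\tpi$ is the universal spherical representation with this eigenvalue. If $3(z+z^{-1})=1$, the function $f(v_n)=z^n$ satisfies $Tf=f$, so $\tpi$ is $\Gamma$-distinguished. Modulo $3$, however, $T$ kills every $\Gamma$-invariant function. Hence $r_\ell(\tpi)$ is not $\Gamma$-distinguished.
\end{exa}

\section{Applications to \texorpdfstring{$\GL_n$}{GLn}}\label{secGL}

In this section $G=\GL_n(E)$, where $E$ is a finite separable extension of $F$, and $\times$ denotes normalised parabolic induction. We use two theorems of Vign\'eras: integral cuspidal representations have irreducible reduction \cite[III.1.1]{Vig96}, and the supercuspidal support of an irreducible $\Fl$-representation is unique \cite[V.4]{Vig98}.

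An integral irreducible $\tpi$ embeds in a product of integral cuspidal representations. There are therefore supercuspidal $\Fl$-representations $\rho_1,\dots,\rho_r$ such that
\begin{equation}\label{eqSupp}
r_\ell(\tpi)\leq[\rho_1\times\dots\times\rho_r]
\end{equation}
in the Grothendieck group, where the right-hand side does not depend on the order of the factors. Every constituent of $r_\ell(\tpi)$ has supercuspidal support $\rho_1+\dots+\rho_r$. We call it the \emph{reduced support} of $\tpi$.

\subsection{Lifts and supercuspidal supports}

\begin{cor}\label{corProduct}
Let $\pi=\rho_1\times\dots\times\rho_r$ be an irreducible product of supercuspidal $\Fl$-representations. Let $H$ be a closed subgroup of $G$, assumed to be unimodular if $r\geq2$. If $\pi$ is $H$-distinguished, there is an $H$-distinguished integral irreducible $\tpi$ with $r_\ell(\tpi)=\pi$. The converse holds when $H$ is symmetric.
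\end{cor}

\begin{proof}
The representation $\tpi$ given by Corollary~\ref{corMain} has reduced support $\rho_1+\dots+\rho_r$, so \eqref{eqSupp} forces $r_\ell(\tpi)=\pi$. The converse is Theorem~\ref{thmSym}(1).
\end{proof}

\begin{cor}\label{corSupport}
Let $H$ be a symmetric subgroup of $G$. The supercuspidal supports of the $H$-distinguished irreducible $\Fl$-representations are exactly the reduced supports of the $H$-distinguished integral irreducible $\Ql$-representations.
\end{cor}

\begin{proof}
One inclusion is Corollary~\ref{corMain}, and the other is Theorem~\ref{thmSym}(1).
\end{proof}

\subsection{Generic representations}

For supercuspidal $\pi$, the next statement is contained in \cite[Cor.~3.5, Thm.~3.17]{CLL} and \cite{Zou}. It now applies in particular to all cuspidal representations.

\begin{cor}\label{corGeneric}
Assume that $F$ has characteristic zero, and let $\pi$ be a generic irreducible $\Fl$-representation of $\GL_n(E)$.
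\begin{enumerate}
\item If $n$ is even, $\pi$ is not distinguished by $\Sp_n(E)$.
\item Suppose that $E/F$ is quadratic, with non-trivial automorphism $\sigma$. If $\pi$ is distinguished by a unitary group relative to $E/F$, then $\pi^\sigma\simeq\pi$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $\pi$ is distinguished by one of these unimodular groups, and let $\tpi$ be given by Corollary~\ref{corMain}, with a stable lattice $L$. The functor of Whittaker coinvariants is exact and commutes with extension of scalars. So the coinvariants of $L$ form a $\Zl$-submodule of those of $\tpi$, which have dimension at most $1$. It follows that $\tpi$ is generic, and that $\pi$ is the only generic constituent of $r_\ell(\tpi)$.

A generic irreducible complex representation has no symplectic period \cite[Thm.~3.2.2]{HR}, which proves (1). If it has a unitary period, it is $\sigma$-invariant \cite[Thms.~0.2 and 6.1]{FLO}. In case (2), $\pi^\sigma$ is thus a generic constituent of $r_\ell(\tpi)$, and so $\pi^\sigma\simeq\pi$.
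\end{proof}

\end{document}
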